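\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathsf{I\hskip-1pt R}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\vH}{\vec{\mathcal H}}
\newcommand{\vTau}{\vec{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isometric copies of directed trees in orientations of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using random graphs, Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a proved that there is a graph on at most $n^{2n+o(n)}$ vertices each of whose orientations contains isometric copies of all oriented trees on $n$ vertices. We show by a short induction that the Hamming graph $K_n^{n-1}$ has this property. This gives an elementary proof of their theorem, with an explicit graph and the smaller bound $n^{n-1}$.
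\end{abstract}
\maketitle

\section{Introduction}

This note gives a simple proof of the theorem of Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a \cite{BIPPP} on the size of a graph that contains, however it is oriented, a distance-preserving copy of every oriented tree of a given order.

We begin with the notation, which follows \cite{BIPPP}. All graphs are finite and simple. A graph $G$ has vertex set $V_G$, order $|G|$ and shortest-path distance $d_G$. An {\em orientation} $\vec G$ of $G$ is a digraph obtained by replacing each edge $\{x,y\}$ with exactly one of the directed edges $(x,y)$, $(y,x)$. If $(x,y)$ is chosen, then $y$ is an {\em out-neighbor} of $x$. Distances in $\vec G$ are those of $G$. For $n\in\IN=\{1,2,\dots\}$, let $\vTau_n$ be the family of all orientations of trees on $n$ vertices, and let $\vec I_n\in\vTau_n$ be the directed path.

An {\em isometric embedding} $f:\vec H\to\vec G$ is a map $f:V_H\to V_G$ that sends directed edges to directed edges and satisfies $d_G(f(s),f(t))=d_H(s,t)$ for all $s,t\in V_H$. Since it preserves the distances $0$ and $1$ in both directions, such a map is an isomorphism onto an induced subdigraph. The notation $G\Ra\vH$ means that each member of the family $\vH$ has an isometric embedding into each orientation of $G$. The {\em isometric Ramsey number} $\IR(\vH)$ is the least order of such a graph $G$. We omit braces around one-element families.

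For induced copies that need not be isometric, Cochand and Duchet \cite{CD} showed that a suitable graph exists for every acyclic digraph, and Kohayakawa, \L uczak and R\"odl \cite{KLR} showed that $O(n^4\log n)$ vertices suffice for $\vTau_n$. Isometric Ramsey numbers were introduced in \cite{BIPPP}, where their finiteness for acyclic digraphs was deduced from a result of Dellamonica and R\"odl \cite{DR}. Cavalar \cite{Cav} later estimated them for acyclic orientations of cycles. Here we deal only with trees.

Three bounds for trees appear in \cite{BIPPP}. Products of complete graphs give $\IR(\vTau_n)<2^{2^{n-1}}$, and graphs of large girth and large chromatic number give $\IR(\vTau_n)=o(n^{4n})$. The main result \cite[Theorem~4.5]{BIPPP}, proved with random graphs, states that for each $\e\in(0,1)$ and all sufficiently large $n$,
\begin{equation}\label{eq:old}
\IR(\vTau_n)\le\big(4e(1+\e)\,n^2\ln n\big)^n=n^{2n+o(n)}.
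\end{equation}
Recently Fan, Lu and Chen \cite{FLC} proved that chromatic number $O(n\log n)$ forces every orientation of a graph to contain every member of $\vTau_n$ as a subdigraph. Inserted into the girth argument \cite[Propositions~3.4 and~3.5]{BIPPP}, this gives another route to the bound $n^{2n+o(n)}$. That route relies on Brouwer's fixed-point theorem, the Lov\'asz local lemma and the existence of small graphs of large girth and chromatic number.

In Section~\ref{s:main} we prove, without using any earlier result, that $\IR(\vTau_n)\le n^{n-1}$ for every $n\ge2$. This implies \eqref{eq:old}. Section~\ref{s:products} is not needed for that proof. It treats products of complete graphs of unequal orders and determines exactly which Hamming graphs can be used.

Our argument combines two known ideas. The first is to take a product of complete graphs with one factor for each edge of the tree, as in \cite[Lemma~3.1]{BIPPP}. The second is to discard the vertices at which a leaf could not be attached, and to embed the rest of the tree in what remains. This comes from \cite{KLR} and is used in \cite[Lemma~4.1]{BIPPP}; for related work on oriented trees and chromatic number, see \cite{AHSRT,FLC}. The new observation is that in a product of complete graphs one needs to discard at most one vertex from each line in a single direction, and that distances are then preserved automatically.

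\section{Isometric copies of directed trees in Hamming graphs}\label{s:main}

For $q,m\in\IN$, the {\em Hamming graph} $K_q^m$ has vertex set $\{1,\dots,q\}^m$, and two vertices are adjacent when they differ in exactly one coordinate. Thus the distance $d(x,y)$ in $K_q^m$ is the number of coordinates in which $x$ and $y$ differ. A {\em $k$-line} is a set of $q$ vertices that agree in all coordinates except the $k$-th. For each $k$, the $k$-lines partition the vertex set into $q^{m-1}$ cliques.

\begin{lemma}\label{l:main}
Let $\vec G$ be an orientation of $K_q^m$, let $\vec T$ be an oriented tree with $k\le m$ edges, and let $U$ be a set of more than $kq^{m-1}$ vertices of $\vec G$. Then there is an isometric embedding $f:\vec T\to\vec G$ whose values lie in $U$ and differ from one another only in the first $k$ coordinates.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, send the only vertex of $\vec T$ to any vertex of the non-empty set $U$.

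Let $k\ge1$, and choose a leaf $u$ of $\vec T$ with neighbor $v$. Reversing all edges of both $\vec T$ and $\vec G$ if necessary, we may assume that $(v,u)$ is a directed edge of $\vec T$. Put
$$W=\{x\in U:\text{no out-neighbor of $x$ on the $k$-line through $x$ belongs to $U$}\}.$$
Of any two distinct vertices on a $k$-line, one is an out-neighbor of the other. So each $k$-line contains at most one vertex of $W$. Hence $|W|\le q^{m-1}$ and $|U\setminus W|>(k-1)q^{m-1}$.

By induction, there is an isometric embedding $f:\vec T-u\to\vec G$ whose values lie in $U\setminus W$ and differ only in the first $k-1$ coordinates. Since $f(v)\in U\setminus W$, the $k$-line through $f(v)$ contains an out-neighbor of $f(v)$ that belongs to $U$. Let $f(u)$ be such an out-neighbor.

The extended map sends directed edges to directed edges, and its values lie in $U$ and differ only in the first $k$ coordinates. Finally, let $t\ne u$ be a vertex of $\vec T$. The vertices $f(t)$ and $f(v)$ agree in the $k$-th coordinate, which is the only coordinate in which $f(u)$ differs from $f(v)$. Therefore
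$$d(f(t),f(u))=d(f(t),f(v))+1=d_T(t,v)+1=d_T(t,u),$$
and $f$ is an isometric embedding of $\vec T$.
\end{proof}

\begin{theorem}\label{t:main}
For every $n\ge2$ we have $K_n^{n-1}\Ra\vTau_n$, and hence $\IR(\vTau_n)\le n^{n-1}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:main} with $q=n$, $k=m=n-1$ and $U$ the set of all vertices. This is allowed because $|U|=n^{n-1}>(n-1)n^{n-2}$.
\end{proof}

Since $n\le 4e\,n^2\ln n$ for $n\ge 2$, Theorem~\ref{t:main} gives \eqref{eq:old} for all $\e>0$ and all $n\ge2$. It also improves the bound $\IR(\vec I_n)=o(n^{2n})$ of \cite[Corollary~3.6]{BIPPP}.

\section{Other products of complete graphs}\label{s:products}

The {\em rectangular} (or Cartesian) {\em product} $K_{q_1}\times\dots\times K_{q_m}$ and its $k$-lines are defined as for Hamming graphs, except that the $i$-th coordinate ranges over $\{1,\dots,q_i\}$.

\begin{proposition}\label{p:unequal}
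If $q_1,\dots,q_m\in\IN$ and $\sum_{i=1}^m1/q_i<1$, then $K_{q_1}\times\dots\times K_{q_m}\Ra\vTau_{m+1}$.
\end{proposition}

\begin{proof}
Let $N=q_1\cdots q_m$. There are now $N/q_k$ lines in the $k$-th direction, so the set $W$ in the proof of Lemma~\ref{l:main} has at most $N/q_k$ elements. That proof therefore applies with the hypothesis $|U|>kq^{m-1}$ replaced by $|U|>\sum_{i=1}^kN/q_i$. For $k=m$ the set of all vertices satisfies this hypothesis.
\end{proof}

\begin{remark}
The greedy choice $q_1=2$, $q_{k+1}=q_1\cdots q_k+1$ has $\sum_{i=1}^m1/q_i=1-1/(q_1\cdots q_m)$. It gives the graphs $K_2\times K_3\times K_7\times\cdots$ behind the doubly exponential bound of \cite{BIPPP}. Balanced choices do better already for $m=3$. As $\frac13+\frac13+\frac14<1$, we get $\IR(\vTau_4)\le36$, in place of the bound $42$ in \cite[Remark~3.8]{BIPPP}. On the other hand, by the inequality of arithmetic and geometric means, $\sum_{i=1}^m1/q_i<1$ forces $q_1\cdots q_m>m^m>(m+1)^m/e$. So Proposition~\ref{p:unequal} improves Theorem~\ref{t:main} by a factor of less than $e$.
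\end{remark}

Neither parameter of the Hamming graph in Theorem~\ref{t:main} can be lowered, even for the directed path.

\begin{proposition}
For $q,m,n\in\IN$ the following conditions are equivalent:
\begin{enumerate}
\item $K_q^m\Ra\vTau_n$;
\item $K_q^m\Ra\vec I_n$;
\item $q\ge n$ and $m\ge n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Lemma~\ref{l:main} with $k=n-1$ and $U$ the set of all vertices. Assume (2). Distances in $K_q^m$ are at most $m$, so $n-1\le m$. Color each vertex by the remainder of its coordinate sum modulo $q$. Adjacent vertices get different colors, so we can direct each edge towards its end of larger color. Directed paths in this orientation have at most $q$ vertices, and hence $n\le q$.
\end{proof}

It is asked in \cite[Question~4.6]{BIPPP} whether $\IR(\vTau_n)=n^{o(n)}$. We do not settle this, and the last proposition shows that Hamming graphs cannot give a positive answer. A first step would be to decide the following.

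\begin{question}
Is there a constant $c<1$ such that $\IR(\vTau_n)\le n^{cn}$ for all large $n$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AHSRT} L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, S.~Thomass\'e, {\em Oriented trees in digraphs}, Discrete Math. {\bf 313} (2013), 967--974.

\bibitem{BIPPP} T.~Banakh, A.~Idzik, O.~Pikhurko, I.~Protasov, K.~Pszczo\l a, {\em Isometric copies of directed trees in orientations of graphs}, J. Graph Theory {\bf 94} (2020), 175--191. Statement numbers refer to arXiv:1606.01973.

\bibitem{Cav} B.~P.~Cavalar, {\em Ramsey-type problems in orientations of graphs}, preprint (2019), arXiv:1903.02099.

\bibitem{CD} M.~Cochand, P.~Duchet, {\em A few remarks on orientation of graphs and Ramsey theory}, in: Irregularities of Partitions, Springer, Berlin, 1989, 39--46.

\bibitem{DR} D.~Dellamonica, V.~R\"odl, {\em Distance preserving Ramsey graphs}, Combin. Probab. Comput. {\bf 21} (2012), 554--581.

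\bibitem{FLC} L.~Fan, J.~Lu, Y.~Chen, {\em A near-linear upper bound for Burr's conjecture}, preprint (2026), arXiv:2609.18175.

\bibitem{KLR} Y.~Kohayakawa, T.~\L uczak, V.~R\"odl, {\em Ramsey-type results for oriented trees}, J. Graph Theory {\bf 22} (1996), 1--8.

\end{thebibliography}
\end{document}
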